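\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\out}{\operatorname{out}}

\title{A direct algorithm for Maximum Weight Independent Set\\
in graphs with no long hole and no $k$-prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{long hole} is an induced cycle on five or more vertices. The
\emph{$k$-prism} is obtained from two disjoint $k$-vertex cliques by adding a
perfect matching between them. Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e
proved that \textsc{Maximum Weight Independent Set} can be solved in time
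$n^{\Oh(k)}$ in $n$-vertex graphs with no long hole and no induced $k$-prism.
We give a short, self-contained proof of this theorem. The algorithm evaluates
one recurrence on at most $n^{k+2}$ explicitly described vertex sets. Neither
the algorithm nor its analysis uses chordal completions or potential maximal
cliques.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite, undirected and simple. A set of vertices is a
\emph{clique} if every two of its members are adjacent, and is
\emph{independent} if no two are. A \emph{hole} is an induced cycle on four or
more vertices, and it is \emph{long} if it has five or more. A \emph{long
antihole} is the complement of a long hole. The \emph{$k$-prism} is formed by
two disjoint cliques $\{p_1,\ldots,p_k\}$ and $\{p'_1,\ldots,p'_k\}$, the only
edges between them being $p_1p'_1,\ldots,p_kp'_k$. We call a graph
\emph{(long-hole, $k$-prism)-free} if none of its induced subgraphs is a long
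hole or a $k$-prism.

In the \textsc{Maximum Weight Independent Set} problem (\textsc{MWIS}) the input
is a graph $G$ with weights $w\colon V(G)\to[0,+\infty)$, and the task is to find
an independent set $I$ maximizing $w(I)=\sum_{v\in I}w(v)$. Arithmetic operations
on weights are counted at unit cost. For perfect graphs the problem is solved in
polynomial time by the ellipsoid method~\cite{GLS}. The search for combinatorial
algorithms on subclasses of perfect graphs led Chudnovsky, Pilipczuk, Pilipczuk
and Thomass\'e to the following theorem, which is the main result of~\cite{CPPT}.

\begin{theorem}[\cite{CPPT}]\label{thm:main}
Let $k\geq 1$ be an integer. In $n$-vertex (long-hole, $k$-prism)-free graphs,
\textsc{MWIS} can be solved in time $n^{\Oh(k)}$.
\end{theorem}

The original proof has two parts. The first shows that these graphs have at most
$n^{k+2}$ minimal separators. The second invokes the theory of potential maximal
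cliques (PMCs), due to Bouchitt\'e and Todinca~\cite{BT01,BT02}: one lists the
minimal separators, computes from them the list of all PMCs, and then runs a
dynamic program over minimal chordal completions~\cite{BT01,FV10}. Variants of
this theory also underlie the algorithms for graphs with no induced path on
five~\cite{LVV} or six~\cite{GKPP} vertices.

Later, Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski and Seymour~\cite{ACPRS}
solved \textsc{MWIS} in polynomial time in all graphs with no long hole. Their
theorem is stronger than Theorem~\ref{thm:main}, but its proof is much longer and
extends the PMC theory further. One of their lemmas does reduce the first part of
the original proof to a paragraph (see Lemma~\ref{lem:prism} and the remark after
it). Combining that lemma with~\cite{BT01,BT02,FV10} is the simplest previous proof
of Theorem~\ref{thm:main} that we know, and nearly all of its work lies in the
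cited PMC theory.

In this note we remove that theory from the proof. We number the vertices
arbitrarily and solve a connected subproblem $C$ in one of three ways: discard its
first vertex, put its first vertex into the solution, or solve a smaller
subproblem $B\subsetneq C$ and discard the neighbors of $B$. The point is that,
because the first vertex is always handled first, each subproblem we need can be
recovered from its first vertex and at most $k+1$ of its vertices. The correctness
proof is one induction, supported by two short lemmas about holes, and it uses no
outside result. The running time is $n^{2k+\Oh(1)}$, where the hidden constant
does not depend on $k$.

As in~\cite{CPPT}, passing to the complement gives the following. Its second
statement is the case $k=3$, since the $3$-prism and the six-vertex cycle are
complements of each other.

\begin{corollary}[\cite{CPPT}]
If an $n$-vertex graph $G$ has no long antihole and its complement has no induced
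$k$-prism, then a maximum weight clique of $G$ can be found in time $n^{\Oh(k)}$.
In particular, polynomial time suffices for perfect graphs with no long antihole
and no hole on six vertices.
\end{corollary}

Several ingredients come from earlier work. Lemma~\ref{lem:prism} is not new: it
combines the clique lemma of~\cite[Section~3]{ACPRS} with the private neighbor
argument of~\cite[Lemma~3.2]{CPPT}. Lemma~\ref{lem:star} is a variant
of~\cite[Lemmas~4.3 and~4.4]{CPPT}. Our invariant~\ref{r:linked} is modeled on the
covering of non-edges in the characterization of PMCs~\cite{BT01}, and on the
completions of~\cite{LVV} that add no edge at the solution. A fixed vertex order is
also used in~\cite{BT02}, where PMCs are listed by adding one vertex at a time. What
we believe to be new is the family of subproblems in Section~\ref{sec:rec} and the
induction in Section~\ref{sec:split}, which together replace both the enumeration of
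PMCs and the dynamic program over them.

\paragraph{Organization}
Section~\ref{sec:rec} describes the algorithm. Section~\ref{sec:dom} contains the
two lemmas about holes, and Section~\ref{sec:split} completes the proof of
Theorem~\ref{thm:main}.

\section{Subproblems and the recurrence}\label{sec:rec}

Fix a (long-hole, $k$-prism)-free graph $G$ with weights $w$ and vertex set
$V=\{1,\ldots,n\}$. Vertices are compared as integers. A graph with no $1$-prism
has no edges, so we assume that $k\geq 2$.

A set $X\subseteq V$ is \emph{connected} if it is nonempty and induces a connected
subgraph. The \emph{components} of $X$ are its maximal connected subsets. We write
$N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and put
\[
N[X]=X\cup N(X),\qquad \out(X)=V\setminus N[X].
\]
For a single vertex we write $N(x)$ and $N[x]$. A path may consist of one vertex. A
path is \emph{via $X$} if all its internal vertices lie in $X$. In particular, an
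edge is a path via every set, and a shortest path via $X$ between two given vertices
is induced.

\paragraph{The subproblems}
Let $a\in V$ and $Z\subseteq V$. Call a vertex $x$ \emph{early for $(Z,a)$} if there
is a path from $x$ to a vertex smaller than $a$ that has no vertex in $N[Z]$, except
possibly $x$ itself. If $a$ is not early, let $C(Z,a)$ be the component containing
$a$ of the set of vertices that are not early. Let $\fam$ be the family of all sets
$C(Z,a)$ with $1\leq |Z|\leq k+1$. Then $|\fam|\leq n^{k+2}$.

Here is how we will recognize members of $\fam$. A connected set $C$ is
\emph{anchored} if from every $x\in N(C)$ there is a path, contained in
$\{x\}\cup\out(C)$, to a vertex smaller than $\min C$.

\begin{lemma}\label{lem:recognize}
Let $C$ be anchored. If $N(C)\subseteq N(Z)$ for some $Z\subseteq C$ with
$1\leq|Z|\leq k+1$, then $C\in\fam$.
\end{lemma}

\begin{proof}
Let $a=\min C$. Since $C$ is anchored and $\out(C)$ is disjoint from $N[Z]$, every
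vertex of $N(C)$ is early for $(Z,a)$. On the other hand, a path from $x\in C$ to a
vertex smaller than $a$ must leave $C$, so it meets $N(C)\subseteq N[Z]$ in a vertex
other than $x$. Hence no vertex of $C$ is early, and $C=C(Z,a)$.
\end{proof}

\paragraph{The recurrence}
We define a value $f(X)$ for every $X\subseteq V$, by induction on $|X|$. If $X$ is
not connected, then $f(X)$ is the sum of the values of its components; thus
$f(\emptyset)=0$. If $C$ is connected and $C\notin\fam$, then $f(C)=0$. Finally, if
$C\in\fam$ and $a=\min C$, then
\begin{equation}\label{eq:rec}
f(C)=\max\Bigl\{\,f(C\setminus\{a\}),\quad w(a)+f(C\setminus N[a]),\quad
\max_{B\in\fam,\ B\subsetneq C}\bigl(f(B)+f(C\setminus N[B])\bigr)\Bigr\},
\end{equation}
where the last term is omitted if there is no such $B$.

\begin{lemma}\label{lem:time}
An independent set of weight $f(V)$ can be computed in time $n^{2k+\Oh(1)}$.
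\end{lemma}

\begin{proof}
Every sum in the definition of $f$ is taken over disjoint sets with no edges between
them. By induction, $f(X)$ is therefore the weight of an independent subset of $X$,
which can be computed along with the value. Each set $C(Z,a)$ is found by graph
searches in polynomial time. We tabulate $f$ on $\fam$ in order of increasing size.
This requires evaluating $\Oh(|\fam|^2)$ terms of~\eqref{eq:rec}, and each term
takes polynomial time: split the sets into components and look these up in the
table. The value $f(V)$ is then obtained in the same way.
\end{proof}

It remains to show that $f(V)\geq w(I)$ for every independent set $I$.

\section{Dominating a neighborhood with few vertices}\label{sec:dom}

This section provides the sets $Z$ required by Lemma~\ref{lem:recognize}. The first
lemma is the only place where the exclusion of the $k$-prism is used.

\begin{lemma}[cf.~\cite{ACPRS,CPPT}]\label{lem:prism}
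Let $B$ and $A\subseteq\out(B)$ be connected sets with $N(B)\subseteq N(A)$. Then
$N(B)\subseteq N(Z)$ for some $Z\subseteq B$ with $1\leq |Z|<k$.
\end{lemma}

\begin{proof}
Let $Z$ be a minimal connected subset of $B$ with $N(B)\subseteq N(Z)$. We may
assume that $|Z|\geq2$. Call $p\in Z$ \emph{removable} if $Z\setminus\{p\}$ is
connected. By minimality, for every removable $p$ there is a vertex $p'\in N(B)$
whose only neighbor in $Z$ is $p$.

Let $p,q$ be distinct removable vertices. A shortest path from $p$ to $q$ in $G[Z]$,
the edges $pp'$ and $qq'$, and a shortest path from $p'$ to $q'$ via $A$ together
form a hole. This hole is not long, so both $pq$ and $p'q'$ are edges.

Two vertices at maximum distance in $G[Z]$ are both removable, and hence adjacent.
So $Z$ is a clique, and all its vertices are removable. It follows that
$Z\cup\{p' : p\in Z\}$ induces a $|Z|$-prism, and therefore $|Z|<k$.
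\end{proof}

Although we do not need it, the separator bound of~\cite{CPPT} follows at once. A
\emph{minimal separator} is a set $S$ such that $S=N(A)=N(B)$ for two distinct
components $A,B$ of $V\setminus S$. With $Z$ as in the lemma, $A$ is a component of
$\out(Z)$. So $G$ has at most $n^{k-1}\cdot n=n^k$ minimal separators.

\medskip

From now on fix an independent set $I$. Call a set $X\subseteq V$ \emph{closed} if
$N(X)\cap I=\emptyset$, and for a vertex $z$ let
\[
z^+=\{z\}\cup(N(z)\cap I).
\]
The set $z^+$ is connected and closed, and it is contained in every closed set that
contains $z$. A union of closed sets is closed. A connected set $C$ is
\emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:closed} $C$ is closed,
\item\label{r:linked} every two vertices of $N(C)$ are joined by a path via
  $\out(C)\cup I$, and
\item\label{r:anchored} $C$ is anchored.
\end{enumerate}

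\begin{lemma}\label{lem:star}
Let $C$ be regular and let $z\in C$. Then there is $v\in C$ with
$N(C)\cap N(z^+)\subseteq N(z)\cup N(v)$.
\end{lemma}

\begin{proof}
Let $M=N(z)\cap I$ and $T=(N(C)\cap N(z^+))\setminus N(z)$. Then $M\subseteq C$, and
every vertex of $T$ has a neighbor in $M$. If $T=\emptyset$, take $v=z$. Otherwise it
suffices to find a vertex of $M$ adjacent to all of $T$. Suppose there is none, and
let $U$ be a minimal nonempty subset of $T$ such that no vertex of $M$ is adjacent to
all of $U$. Then $|U|\geq 2$, and for every $x\in U$ some $v_x\in M$ is adjacent to
all of $U\setminus\{x\}$ but not to $x$.

Let $x,y\in U$ be distinct. By~\ref{r:linked} we can choose a shortest path $P$ from
$x$ to $y$ via $\out(C)\cup I$. By~\ref{r:closed}, the set $\out(C)\cup I$ is the
union of $\out(C)$ and $I\cap C$, and no vertex of $I\cap C$ has a neighbor in it. So
the interior of $P$ is either a (possibly empty) subset of $\out(C)$ or a single
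vertex of $I\cap C$. Unless it is a single vertex of $M$, this interior is disjoint
from $N[z^+]$, and then $P$ and the path $x-v_y-z-v_x-y$ form a long hole. Hence
$P=x-u-y$ with $u\in M$. In particular $x$ and $y$ are non-adjacent, and
$U\neq\{x,y\}$.

Thus $U$ is independent and contains three distinct vertices $x,y,t$. Now
$x-v_t-y-v_x-t-v_y-x$ is a long hole, a contradiction.
\end{proof}

\section{Splitting a regular set}\label{sec:split}

We now show that the recurrence can follow $I$ while visiting only regular sets.

\begin{lemma}\label{lem:main}
Every regular set $C$ belongs to $\fam$ and satisfies $f(C)\geq w(I\cap C)$.
\end{lemma}

\begin{proof}
We use induction on $|C|$. Let $a=\min C$ and $S=N(C)$. Every connected
$C'\subseteq C$ has $\out(C')\supseteq\out(C)$ and $\min C'\geq a$. So the paths that
\ref{r:linked} and~\ref{r:anchored} provide for vertices of $S$ remain valid for
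$C'$, and in proving that $C'$ is regular we only need to consider its new neighbors.

\medskip\noindent
\textbf{Case 1: $S\subseteq N(a^+)$.}
By Lemma~\ref{lem:star} there is $v\in C$ with $S\subseteq N(\{a,v\})$, so $C\in\fam$
by Lemma~\ref{lem:recognize}.

Suppose that $a\in I$, so that $a^+=\{a\}$. Every component $C'$ of
$C\setminus N[a]$ satisfies $N(C')\subseteq S\cup N(a)=N(a)$. As $a\in I\cap\out(C')$
and $a<\min C'$, the set $C'$ is regular. By induction,
$f(C)\geq w(a)+f(C\setminus N[a])\geq w(I\cap C)$.

Suppose that $a\notin I$. Every component $C'$ of $C\setminus\{a\}$ satisfies
$N(C')\subseteq S\cup\{a\}$. The vertex $a$ is smaller than $\min C'$, and it is
joined to every vertex of $S$ by a path via $I$, because $S\subseteq N(a^+)$. So $C'$
is regular, and by induction $f(C)\geq f(C\setminus\{a\})\geq w(I\cap C)$.

\medskip\noindent
\textbf{Case 2: $S\not\subseteq N(a^+)$.}
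Let $B$ be a maximal closed connected set such that $a^+\subseteq B\subseteq C$ and
$S\not\subseteq N(B)$. It exists because $a^+$ is such a set, and clearly $B\neq C$.
For every $z\in N(B)\cap C$, the set $B\cup z^+$ is a larger closed connected subset
of $C$, so $S\subseteq N(B\cup z^+)$. That is,
\begin{equation}\label{eq:max}
S\setminus N(B)\subseteq N(z^+)\qquad\text{for every }z\in N(B)\cap C.
\end{equation}
Since $N(B)\setminus S=N(B)\cap C$, it follows that
\begin{equation}\label{eq:cross}
\text{every vertex of $N(B)\setminus S$ is joined to every vertex of
$S\setminus N(B)$ by a path via $I$.}
\end{equation}

\emph{Every component $C'$ of $C\setminus N[B]$ is regular.}
We have $N(C')\subseteq S\cup N(B)$, which gives~\ref{r:closed}. The connected set $B$
lies in $\out(C')$ and contains $a<\min C'$. So paths through $B$
give~\ref{r:anchored} for the vertices of $N(B)$, and~\ref{r:linked} for pairs inside
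$N(B)$. Vertices and pairs inside $S$ keep their old paths, and the remaining pairs
are joined by~\eqref{eq:cross}.

\smallskip
\emph{The set $B$ is regular.}
Pick $s\in S\setminus N(B)$, and let $A$ be the component of $\out(B)$ that contains
$s$. Let $x\in N(B)$. There is a path $P$ from $s$ to $x$ via $\out(C)\cup I$,
by~\ref{r:linked} if $x\in S$ and by~\eqref{eq:cross} otherwise. The set
$\out(C)\cup I$ is disjoint from $N(B)$. So the path $P-x$ starts in $A$ and avoids
$N(B)$, and hence it stays in $A$. This proves that
\[
N(B)\subseteq N(A).
\]
The path from $s$ given by~\ref{r:anchored} lies in
$\{s\}\cup\out(C)\subseteq\out(B)$, so $A$ contains a vertex smaller than
$a=\min B$. Paths through $A$ now give~\ref{r:linked} and~\ref{r:anchored} for $B$,
and $B$ is closed by its choice.

\smallskip
\emph{The set $C$ belongs to $\fam$.}
Lemma~\ref{lem:prism}, applied to $A$ and $B$, gives $Z_0\subseteq B$ with $|Z_0|<k$
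and $N(B)\subseteq N(Z_0)$. Since $C$ is connected and $B\subsetneq C$, there is a
vertex $z\in N(B)\cap C$. By~\eqref{eq:max} and Lemma~\ref{lem:star}, there is
$v\in C$ with $S\setminus N(B)\subseteq N(z)\cup N(v)$. Hence
Lemma~\ref{lem:recognize} applies with $Z=Z_0\cup\{z,v\}$.

\smallskip
The induction hypothesis applies to $B$ and to the components of $C\setminus N[B]$.
In particular $B\in\fam$, so the last term of~\eqref{eq:rec} gives
\[
f(C)\geq f(B)+f(C\setminus N[B])\geq w(I\cap B)+w\bigl(I\cap(C\setminus N[B])\bigr)
=w(I\cap C),
\]
where the equality holds because $B$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I$ to be an independent set of maximum weight. Every component of $V$ has an
empty neighborhood and is therefore regular. Summing Lemma~\ref{lem:main} over these
components gives $f(V)\geq w(I)$. So the independent set computed in
Lemma~\ref{lem:time}, in time $n^{2k+\Oh(1)}$, has maximum weight.
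\end{proof}

\end{document}
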